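\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Exact Conformal Dimensions from Form Factors,\\
the $SU(3)_2$-Homogeneous Sine-Gordon Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly the short distance exponents of form factor series in the
$SU(3)_2$-homogeneous Sine-Gordon model, for arbitrary masses and resonance
parameter. The series for the two-point functions converge at every distance
$r>0$. As $r\to0$ they behave like $Cr^{-2/5}$ for the nine order and disorder
operators and like $Cr^{-12/5}$ for the trace of the energy momentum tensor, with
$0<C<\infty$. This proves the conformal dimensions $1/10$ and $3/5$, which had been
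extracted from these series only numerically. We also identify six chiral fields
of dimension $1/2$. The proof uses no input from conformal field theory. It combines
a transfer operator in rapidity space with an exact monodromy in the mass
parameters, which leaves a single admissible value for the exponent.
\end{abstract}

\section{Introduction}

A massive integrable quantum field theory in 1+1 dimensions has two descriptions.
At short distances it is a perturbed conformal field theory, whose fields are
labelled by their dimensions. At large distances it is a theory of particles with
an exact scattering matrix. The form factor program \cite{KW} is meant to lead from
the second description to the first. It expresses a two-point function as an
infinite series over particle numbers, and the dimension of the operator is the
rate at which this series diverges at short distances. This rate is in general a
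property of the entire series and of none of its partial sums.

In practice one truncates the series, or the sum rule of \cite{DSC}, or the
cumulant expansion of \cite{BK}, and compares the outcome with a list of conformal
dimensions. The exact evaluations which we know from the literature concern free
fields, the Ising model \cite{MTW} being the main example. For interacting theories
even convergence at fixed distance is a difficult problem, which was settled for
the sinh-Gordon model in \cite{Koz}.

For the $SU(3)_2$-homogeneous Sine-Gordon (HSG) model, Castro-Alvaredo and Fring
\cite{CF}, continuing \cite{CFK}, constructed all $n$-particle form factors of nine
order and disorder operators and of the trace $\Theta$ of the energy momentum
tensor. They assigned to them the dimensions $1/10$ and $3/5$ by numerical
integration up to eight particles. For the three operators to which they applied
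the sum rule they found $0.1004$, $0.0895$ and $0.0895$, and they left the fields of
dimension $1/2$ unidentified. Bajnok, Balog, Ito, Satoh and T\'oth \cite{BBIST}
later split $\Theta$ into four operators and checked numerically that each has
dimension $3/5$. Taking the conformal field theory as an input, they also derived
the exact relation between masses and couplings.

Here we derive these dimensions from the form factors alone, and we find the chiral
fields of dimension $1/2$. The precise statement is (\ref{main}) together with
table~1. We first show that all exponents are determined by one number $\Delta\ge0$
and that the amplitude of the leading power factorizes. We then sum exactly over
one particle species, which gives the monodromy of this amplitude as a function of
the masses. Counting its zeros, as in the valence formula for modular forms, forces
$\Delta=1/10$.

Several tools are adapted from other contexts: sums with two terms per particle
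\cite{Luk}, transfer operators for exponentially decaying interactions \cite{May},
Perron--Frobenius theory for completely positive maps \cite{EHK}, and free fields
twisted by an inner function \cite{LW}. The sum over one species is a return
amplitude of the kind studied for resonant levels in \cite{VTHS}. The domain used
in the count of zeros was suggested by the Weyl symmetry of the mass-coupling
relation of \cite{BBIST}, but that relation does not enter the proof.

Section 2 recalls the form factors and states the result. In section 3 we construct
the transfer operator and in section 4 we compute the monodromy. The dimensions are
determined in section 5, and section 6 contains our conclusions. A polynomial
identity and the required Perron--Frobenius theorem are proved in the appendix.

\section{The form factors and their cluster limits}

The model has two self-conjugate particles, ``$+$'' and ``$-$'', with masses
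$m_\pm$ and scattering matrix \cite{MFP}
\begin{equation}
S_{\pm\pm}=-1,\qquad
S_{\pm\mp}(\theta)=\pm\tanh\tfrac12\left(\theta\pm\sigma-\tfrac{i\pi}2\right).
\end{equation}
Consider $l$ particles of species $+$ with $x_i=e^{\theta_i}$ and $m$ particles of
species $-$ with $y_j=e^{\beta_j}$. Put $P_+=\sum x_i$ and $P_-=\sum y_j$, and define
$\bar P_\pm$ in the same way with the inverse variables. We remove $\sigma$ from the
form factors by shifting the two sets of rapidities by $\mp\sigma/2$. The two-point
function of an operator and its adjoint at distance $r$ is then $G(rZ,r\bar Z)$,
where
\begin{equation}
G(Z,\bar Z)=\sum_{l,m}\int\frac{d^l\theta\,d^m\beta}{l!\,m!\,(2\pi)^{l+m}}\,
|F_{l,m}|^2\,e^{-Z\cdot P-\bar Z\cdot\bar P}  \label{G}
\end{equation}
and $Z_\pm=m_\pm e^{\mp\sigma/2}/2$, $\bar Z_\pm=m_\pm e^{\pm\sigma/2}/2$. We treat $Z$
and $\bar Z$ as independent. An operator has dimensions $(\Delta,\bar\Delta)$ if its
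spin is $\Delta-\bar\Delta$ and $r^{2\Delta+2\bar\Delta}G(rZ,r\bar Z)$ has a finite
positive limit as $r\to0$.

Up to a constant, the minimal form factor $\tilde F^{+-}_{\min}$ of \cite{CF} is the
function $f$ defined by
\begin{equation}
\log f(\theta+i\pi)=-\int_{-\infty}^\infty\frac{du}{2\pi\cosh u}\,
\log\left(2\cosh\frac{\theta-u}2\right).  \label{f}
\end{equation}
The second derivative of the right hand side has the Fourier transform
$-\pi k/(2\sinh\pi k\cosh\frac{\pi k}2)$. It follows that $f$ has neither zeros nor
poles for $-\pi/2<\mathrm{Im}\,\theta<5\pi/2$ and that
\begin{align}
f(\theta)f(\theta+i\pi)&=\frac1{2\cosh(\theta/2-i\pi/4)},  \label{ff}\\
\log f(\theta)&=\mp\frac{\theta-i\pi}4+\sum_{n\ge1}(a_n^\pm+b_n^\pm\theta)\,e^{\mp n\theta},
\qquad \pm\mathrm{Re}\,\theta>0,  \label{fexp}
\end{align}
with bounded coefficients.

Let $\sigma_k$ be the elementary symmetric polynomials. The determinants of
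\cite{CF} are the resultants $R_{\nu\nu'}$, with $\nu,\nu'\in\{0,1\}$, of
\[
\mathcal A_\nu(v)=\sum_k\sigma_{2k+\nu}(x)\,v^k\qquad\text{and}\qquad
\mathcal B_{\nu'}(v)=\sum_k\sigma_{2k+\nu'}(iy)\,v^k .
\]
We write $\doteq$ for equality up to a phase which depends only on the particle
numbers, and abbreviate
\[
\mathcal F=\prod_{i<j}\tanh\frac{\theta_{ij}}2\,\prod_{i<j}\tanh\frac{\beta_{ij}}2\,
\prod_{i,j}f(\theta_i-\beta_j).
\]
For $l=2s$ and $m=2t$ we define
\begin{equation}
F^\mu\doteq\frac{\mathcal F\,R_{00}}{\sigma_l(x)^{t/2}\sigma_m(y)^{s/2}},\qquad
F^\chi\doteq\frac{\mathcal F\,R_{11}}{\sigma_l(x)^{(t-1)/2}\sigma_m(y)^{(s-1)/2}}.
\label{mu}
\end{equation}
The second formula is meant for $s,t\ge1$. When only one species is present,
$F^\chi$ equals $\tanh(\theta_{12}/2)/(2\cosh(\theta_{12}/2))$ for two particles and
vanishes otherwise. By \cite{CF,CFK}, $F^\mu$ is the form factor of the disorder
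operator, and $F^\Theta$ is proportional to $(Z\cdot P)(\bar Z\cdot\bar P)F^\chi$.

All other operators which we need are cluster limits of $F^\mu$. Write
$\mathcal A_0=\prod(1-r_iv)$ and $\mathcal B_0=\prod(1-r_j'v)$, so that
$R_{00}\doteq\prod(r_i-r_j')$. Since $r'(y)=-r(y)$ and $|f|$ is even, $|F^\mu|$ is
symmetric under the exchange of the two species. When $x_l\to\infty$, one of the
$r_i$ behaves like $-x_lP_+$ and the others tend to the reciprocal roots of
$\mathcal A_1$, where $P_+$ and $\mathcal A_1$ refer to the remaining particles.
Likewise, one of the $r_j'$ behaves like $y_mP_-$ when $y_m\to\infty$. If $x_l$, or
$y_m$, or both become large, the leading term of $R_{00}$ is therefore, up to a
phase,
\begin{equation}
x_l^{t}R_{10},\qquad y_m^{s}R_{01},\qquad
x_l^{t-1}y_m^{s-1}(x_lP_++y_mP_-)R_{11}.  \label{lim}
\end{equation}

We introduce accordingly a label $U$. For $U=0$ nothing is done. For $U=\pm$ one
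particle of species $\pm$ is sent to rapidity $+\infty$. For $U=w=(w_+,w_-)$ one
particle of each species is sent there, with $x_l:y_m=w_+:w_-$. We allow $w_+=0$ or
$w_-=0$ by taking the two limits one after the other. The form factor decays like
$e^{-e_U\theta}$ in the large rapidity, where
\[
e_0=e_\pm=0,\qquad e_w=1/2,
\]
and we keep the coefficient. A second label $V$ describes the same operations at
rapidity $-\infty$, in the inverse variables.

The resulting solutions $F^{UV}$ have spin $e_U-e_V$. The nine with
$U,V\in\{0,\pm\}$ are the order and disorder operators of \cite{CF}. The others
follow from (\ref{lim}) and, suitably normalized, are
\begin{equation}
F^{wV}\doteq(w\cdot P)F^{*V},\qquad F^{U\bar w}\doteq(\bar w\cdot\bar P)F^{U*},\qquad
F^{w\bar w}\doteq(w\cdot P)(\bar w\cdot\bar P)F^\chi.  \label{star}
\end{equation}
The last formula holds apart from the vacuum expectation value, and it covers
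$\Theta$ and the four operators of \cite{BBIST}. The six towers $F^{*V}$ and $F^{U*}$,
with $U,V\in\{0,\pm\}$, are products of $\mathcal F$, $R_{11}$ and monomials. They
solve the form factor equations as well, because $P_\pm$ and $\bar P_\pm$ are
symmetric, periodic and unchanged at the kinematic poles. The $F^{*V}$ have spin
$-1/2$ and begin with
\[
F^{*-}_{1,0}\doteq x^{-1/2},\qquad F^{*+}_{0,1}\doteq y^{-1/2},\qquad
F^{*0}_{1,1}\doteq(xy)^{-1/4}f(\theta-\beta).
\]

We shall prove the following. \emph{For all positive $Z_\pm$ and $\bar Z_\pm$, the
series (\ref{G}) converges for each of these operators, and as $r\to0$}
\begin{equation}
G^{UV}(rZ,r\bar Z)\sim C\,r^{-2/5-2e_U-2e_V},\qquad
G^{*V}(rZ,r\bar Z),\ G^{U*}(rZ,r\bar Z)\sim C\,r^{-1}.  \label{main}
\end{equation}
\emph{The constants depend on the operator and on $Z,\bar Z$, and they are finite
and positive.} Here $\sim$ means that the ratio tends to one. Below, $c$ and $C$
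denote positive constants which may change from line to line.

\section{The transfer operator in rapidity space}

\subsection{A Coulomb gas representation}

Label all particles by $j$, with rapidity $\theta_j$ and species $a_j$. The $+$
particles come first, and each species is ordered by decreasing rapidity. Give
every particle an auxiliary sign $\varepsilon_j$, such that the signs add up to zero
within each species. The identity (\ref{subset}) of the appendix turns (\ref{mu})
into
\begin{equation}
F^\mu\doteq\sum_\varepsilon\prod_je^{\varepsilon_j\theta_j/2}\prod_{i<j}\Phi_{ij},\qquad
\Phi_{ij}=\begin{cases}
2\sinh\frac{\theta_{ij}}2&a_i=a_j,\ \varepsilon_i=\varepsilon_j\\[2pt]
\varepsilon_i\big/\big(2\cosh\frac{\theta_{ij}}2\big)&a_i=a_j,\ \varepsilon_i\ne\varepsilon_j\\[2pt]
2\cosh\big(\frac{\theta_{ij}}2-\frac{i\pi\varepsilon_i}4\big)f(\theta_{ij})&a_i\ne a_j,\ \varepsilon_i=\varepsilon_j\\[2pt]
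f(\theta_{ij})&a_i\ne a_j,\ \varepsilon_i\ne\varepsilon_j.
\end{cases}  \label{gas}
\end{equation}
We also need the continuation $F(\varphi)$, in which all rapidities of species $+$ are
shifted by $i\varphi$, with $|\varphi|\le\pi/5$. The continuation of $|F|^2$ is
$F(\varphi)\overline{F(-\varphi)}$.

Write $\Phi_{ij}=\Phi^\infty_{ij}\kappa_{ij}$, where $\Phi^\infty_{ij}$ is the asymptotic
form at large separation. For equal species this is
$e^{\varepsilon_i\varepsilon_j|\theta_{ij}|/2}$ up to a sign. For different species it is
\[
\exp\left[\sgn(\theta_{ij})\left(\varepsilon_i\varepsilon_j\frac{\theta_{ij}+i\varphi}4
+\frac{i\pi}4-\frac{i\pi}8(\varepsilon_i+\varepsilon_j)\right)\right].
\]
By (\ref{fexp}) the remainder has an expansion
\begin{equation}
\log\kappa_{ij}=\sum_{n\ge1}(a_n+b_n|\theta_{ij}|)\,e^{-n|\theta_{ij}|},  \label{kappa}
\end{equation}
whose coefficients are bounded and depend on the species, the signs and the order
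of the two particles.

The asymptotic factors are local in terms of the height $h(\theta)\in\mathbb Z^2$,
where $h_a(\theta)$ is the sum of the signs of species $a$ to the left of $\theta$.
Since the signs to the right add up to $-h_a(\theta)$, the moduli combine with
$\prod e^{\varepsilon_j\theta_j/2}$ to $\exp(-\int\mathcal E(h)\,d\theta)$, where
\begin{equation}
\mathcal E(h)=\tfrac12\left(h_+^2+h_+h_-+h_-^2+h_++h_-\right).
\end{equation}
For the phases we use $\sum_{a_i=+}\sgn(\theta_{ij})\varepsilon_i=-2h_+(\theta_j)$ and the
analogous relation for the other species. The signs in the second line of
(\ref{gas}) multiply to $\pm\prod_j\varepsilon_j^{\,j}$, and the parity of the rank of a
particle within its species is fixed by the height. Hence
\begin{equation}
F^\mu(\varphi)=(\text{phase})\sum_\varepsilon e^{-\int\mathcal E(h)\,d\theta}
\prod_j\pi_j\prod_{i<j}\kappa_{ij}.  \label{local}
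\end{equation}
Here $|\pi_j|=1$, and $\pi_j$ depends only on $\varphi$, $a_j$, $\varepsilon_j$ and the
height at $\theta_j$. The overall phase depends only on the sequence of species along
the line and drops out of $F(\varphi)\overline{F(-\varphi)}$.

The heights fall into four classes modulo 2. In three of them $\mathcal E$ has a
unique minimum, of value zero, at $(0,0)$, $(-1,0)$ and $(0,-1)$ respectively. In the
class with two odd entries the minimum is $1/2$. These minima are the numbers $e_U$.

\subsection{Stability}

Let $\mathsf L_\alpha(\theta)=\log|2\cosh\frac12(\theta+i\alpha)|$ for $|\alpha|\le\pi$. It
differs from $|\theta|/2$ by an integrable function and has the Fourier transform
$-\pi\cosh(\alpha k)/(k\sinh\pi k)$. We bound each term of (\ref{gas}) by replacing
$|2\sinh(\theta/2)|=e^{\mathsf L_\pi}$ with the larger function
$e^{\mathsf L_{\alpha_0}}$, for some $\alpha_0$ slightly smaller than $\pi$. The resulting
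majorant is continuous and positive.

Divide the line into cells of length between $1/2$ and $1$, with occupation numbers
$n_I$. We claim that for configurations in an interval of length $L\ge1$
\begin{equation}
\text{majorant}\le\exp\Big(CL-c\sum_In_I^2-c\int|h|^2d\theta\Big).  \label{stab}
\end{equation}

To prove this, let $\hat\rho_a=\sum e^{ik\theta_j}$ and
$\hat\varepsilon_a=\sum\varepsilon_je^{ik\theta_j}$, with sums over species $a$, so that
$\hat\varepsilon_a(0)=0$. Up to a constant per particle, the logarithm of the majorized
pair factors is
\[
-\frac14\int\frac{Q(k)}{k\sinh\pi k}\,dk
\]
with a Hermitian form $Q$. Put $\mathsf s=\sinh\frac{\pi k}2$,
$\mathsf c=\cosh\frac{\pi k}2$ and
$\psi_a=(\mathsf s\hat\rho_a,\mathsf c\hat\varepsilon_a)^T$. In units of
$-\pi/(k\sinh\pi k)$, the function $\log|f(\theta+i\varphi)|$ has the transform
$-\cosh((\pi-\varphi)k)/2\mathsf c$, and the additional factor for equal signs
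$\varepsilon$ contributes $\cosh((\frac\pi2-\varepsilon\varphi)k)$. Collecting terms, we find
for $\alpha_0=\pi$
\begin{gather*}
Q=|\psi_+|^2+|\psi_-|^2+2\,\mathrm{Re}\,\psi_+^*\mathsf m\,\psi_-,\\
\mathsf m=\frac{\sinh\varphi k}{\mathsf s}\begin{pmatrix}1&0\\0&0\end{pmatrix}
-\frac1{2\mathsf c}\begin{pmatrix}\cosh\varphi k&\sinh\varphi k\\
\sinh\varphi k&-\cosh\varphi k\end{pmatrix}.
\end{gather*}
Therefore
\[
\|\mathsf m\|\le\frac{2|\varphi|}\pi+\frac{\sqrt{\cosh2\varphi k}}{2\mathsf c}
\le\frac25+\frac12<1 .
\]
For $\alpha_0<\pi$, the functions $\mathsf s,\mathsf c$ in the two diagonal terms are
replaced by $\sinh\frac{\alpha_0k}2,\cosh\frac{\alpha_0k}2$. Since $\mathsf m(k)$ decays
exponentially, $Q$ still exceeds a fixed fraction of its diagonal part when
$\alpha_0$ is close to $\pi$. The logarithm of the pair factors is thus at most
\[
C\sum_In_I-c\sum_a\int_{|k|\le1}\left(|\hat\rho_a|^2+|\hat\varepsilon_a|^2/k^2\right)dk .
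\]
Testing with a Fej\'er kernel gives
$\sum_a\int_{|k|\le1}|\hat\rho_a|^2dk\ge c\sum n_I^2$. Moreover
$2\pi\int h_a^2\,d\theta=\int|\hat\varepsilon_a|^2dk/k^2$, and the part $|k|>1$ of this
integral is at most $2\pi\sum_{i,j}e^{-|\theta_{ij}|}\le C\sum n_I^2$. Absorbing the
terms linear in $n_I$ and $h$ into the quadratic ones, we obtain (\ref{stab}).

\subsection{Construction of the operator}

Cut the line into blocks $B_j=[jR,(j+1)R)$, each a union of cells, with $R$ large. A
label $\omega$ consists of the height $h$ at the left end of a block and of the
positions, species and signs of the $n(\omega)$ particles in it. We put
$N(\omega)=|h|^2+\sum n_I^2$ and write $\emptyset_h$ for the empty label. Ordered
positions carry the measure $\prod d\theta/2\pi$ and discrete data the counting
measure.

Neighbouring blocks are treated explicitly, and the interaction of all others is
stored in a bosonic Fock space. By (\ref{kappa}),
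$\log\kappa_{ij}=\mathbf c_i\,e^{-|\theta_{ij}|D}\,\mathbf b_j$ for $\theta_i>\theta_j$. Here
$D$ is a direct sum of $2\times2$ Jordan blocks with eigenvalues $n\ge1$, four for
each $n$, and $\mathbf b_j,\mathbf c_i$ have bounded entries. If $\omega$ follows
$\omega'$ and their heights match, put
\begin{equation}
K(\omega,\omega')=K_0(\omega,\omega')\,e^{a^\dagger(\mathbf b)}\,\Gamma(e^{-RD})\,
e^{a(\mathbf c)},
\end{equation}
and put $K=0$ otherwise. The scalar $K_0$ contains the factors of (\ref{local}) which
belong to $\omega'$ alone, and the $\kappa_{ij}$ which join $\omega'$ to $\omega$. The symbol
$\Gamma$ denotes second quantization. Finally
$\mathbf b=\sum_{j\in\omega'}e^{-d_jD}\mathbf b_j$ and
$\mathbf c=\sum_{i\in\omega}\mathbf c_ie^{-d_iD}$, where $d\ge R/2$ is the distance of a
particle from the midpoint of the other block. Each term of (\ref{local}) is then
the vacuum expectation value of the product of the $K$ along a path of labels from
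$\emptyset_0$ to $\emptyset_0$.

The operator $e^{-RD}$ is compact and of small norm, and
$\|e^{a^\dagger(\mathbf b)}\Gamma(1/2)\|\le e^{\|\mathbf b\|^2}$. Hence $K$ is compact and
depends norm continuously on the ordered positions. Its norm is bounded by a
positive continuous function $\mathsf k(\omega,\omega')$, namely the majorant of $|K_0|$
times $\exp\big(CR^2e^{-R}(n(\omega)^2+n(\omega')^2)\big)$. The logarithms of the omitted
$\kappa_{ij}$ add up to terms of the same size, and $n^2\le CRN$. For large $R$,
(\ref{stab}) therefore gives along every path from $\emptyset_0$ to $\emptyset_0$
\[
\prod_j\mathsf k(\omega_j,\omega_{j-1})\,e^{4I(\omega_j)}\le1,\qquad I=cN-C_R .
\]

Let $\Lambda(\omega)$ be the supremum of the same product over paths from $\emptyset_0$
to $\omega$. Every label can be reached from $\emptyset_0$ and continued to $\emptyset_0$.
So $\Lambda$ is bounded above and away from zero wherever $N$ is bounded. By
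definition $\Lambda(\omega)\ge\mathsf k(\omega,\omega')e^{4I(\omega)}\Lambda(\omega')$. We
conjugate $K$ with $\Lambda e^{-2I}$, which does not change the products along closed
paths. From now on, therefore,
\begin{equation}
\|K(\omega,\omega')\|\le e^{-2I(\omega)-2I(\omega')}.  \label{Kb}
\end{equation}

Let $\HH$ be the space of square integrable functions of $\omega$ with values in the
Fock space. Let $\gamma$ stand for the positions and species in a block, without
signs and height. By (\ref{Kb}), the map
\[
(\mathcal V_\varphi\psi)(\gamma,\omega)=\sum_{\omega'\ \text{over}\ \gamma}K(\omega,\omega')\psi(\omega')
\]
is bounded from $\HH$ to $L^2(d\gamma)\otimes\HH$. For a weight
$|\nu(\gamma)|\le e^{Cn}$ we define, on trace class operators,
\begin{equation}
\T[\nu]X=\tr_\gamma\left(\nu\,\mathcal V_\varphi X\mathcal V_{-\varphi}^*\right).
\end{equation}
This map is compact. Indeed, by continuity and (\ref{Kb}) the $K(\cdot,\omega')$ form a
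precompact family of compact operators with Gaussian decay in $n$ and $h$. For finite
rank projections $\Pi\uparrow1$ on $\HH$, the maps $X\mapsto\Pi(\T[\nu]X)\Pi$ thus
converge in norm to $\T[\nu]$.

Choose an orthonormal basis of $L^2(d\gamma)$ with definite particle numbers, and let
$A_\alpha$ be the components of $\mathcal V_\varphi$, with $A_0$ belonging to the empty
block. Products of the $A_\alpha$ will be called words. They permute the four
subspaces of $\HH$ given by the class of the height, and we only use operators $X$
which are block diagonal with respect to these.

We have $K(\emptyset_h,\emptyset_h)=e^{-R\mathcal E(h)}\Gamma(e^{-RD})$. On a class with
minimal energy $e$, the powers $(e^{Re}A_0)^n$ therefore converge in norm. On the
class of $(0,0)$ the limit has rank one,
\begin{equation}
A_0^n\psi\to\ell_0(\psi)\,v_0,\qquad
v_0=K(\cdot,\emptyset_0)|\mathrm{vac}\rangle,\quad
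\ell_0(\psi)=\langle\mathrm{vac}|\psi(\emptyset_0)\rangle.  \label{rank}
\end{equation}
The form factor $F^\mu$ is a matrix element between $\ell_0$ and $v_0$. Sending
particles to infinity inserts a high power of $A_0$. Hence $F^{UV}$ is the matrix
element between a bounded form $\ell_U$ and a vector $v_V$, which are eigenvectors of
$A_0$ with eigenvalues $e^{-Re_U}$ and $e^{-Re_V}$. They are norm limits of linear
combinations of words applied to $\ell_0$ and $v_0$.

Consequently, the sum of $F^{UV}(\varphi)\overline{F^{UV}(-\varphi)}$ over all
configurations in $B_i,\dots,B_j$, with weights $\nu_i,\dots,\nu_j$, is a fixed multiple
of
\begin{equation}
e^{2R(je_U-ie_V)}\;\ell_U\Big(\T[\nu_j]\cdots\T[\nu_i]\,(v_Vv_V^*)\Big)\ell_U^* .  \label{chain}
\end{equation}
With the weights of (\ref{G}), $\T[\nu_j]$ approaches $X\mapsto A_0XA_0^*$ faster than
exponentially as $j\to\pm\infty$. This proves that $G^{UV}$ converges.

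\subsection{Factorization at short distances}

Let $\varphi=0$, so that $\T=\T[1]$ is the map $X\mapsto\sum A_\alpha XA_\alpha^*$. Let $\HH_1$
be the closed span of all words applied to $v_0$. Let $\HH_0\subset\HH_1$ consist of
the vectors which are annihilated by $\ell_0$ after any word. The $v_V$ lie in $\HH_1$
and the $\ell_U$ vanish on $\HH_0$, so (\ref{chain}) can be computed in
$\HH_1/\HH_0$. There $\ell_U$ and $v_V$ are non-zero, because $F^{U0}$ and $F^{0V}$ are.

We show in the appendix that on this quotient
\begin{equation}
e^{-2\Delta Rn}\,\T^nX\longrightarrow\tr(Y_*X)\,X_*  \label{PF}
\end{equation}
in operator norm, with some $\Delta\ge0$ and with positive injective operators $X_*$
and $Y_*$. From this we deduce that for positive $Z$ and $\bar Z$
\begin{equation}
G^{UV}(\lambda Z,\bar Z)\sim\lambda^{-2\Delta-2e_U}\,C_U(Z)\,\bar C_V(\bar Z),\qquad
\lambda\to0,  \label{fact}
\end{equation}
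where both factors are positive.

Take first $\lambda=e^{-nR}$. As $n\to\infty$, the blocks with $j<0$ sum to a positive
operator which dominates $v_Vv_V^*$. The blocks with $j>n$ give the factor
$\lambda^{-2e_U}$ and a positive functional $\ell$ which dominates a multiple of
$X\mapsto\ell_UX\ell_U^*$. In between,
$\|\T[\nu_j]-\T\|\le C(e^{-jR}+e^{-(n-j)R})$. These perturbations are summable and
concentrated at the two ends, so (\ref{PF}) yields the product form, with
\[
C_U(Z)=\lim_{k\to\infty}e^{-2\Delta Rk}\,
\ell\big(\T[e^{-Z\cdot P}]\,\T[e^{-e^{-R}Z\cdot P}]\cdots\T[e^{-e^{-(k-1)R}Z\cdot P}]\,X_*\big).
\]
In these weights $P$ is the momentum of a block translated to $B_0$. The expression
under the limit is the integral of $e^{-Z\cdot P_{\rm tot}}$ over $k$ blocks against a
positive measure. That measure has total mass $\ell(X_*)>0$, and the mean of
$P_{\rm tot}$ is bounded uniformly in $k$. Jensen's inequality gives $C_U>0$. The same
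argument with $Y_*$ gives $\bar C_V>0$.

The convergence is locally uniform in $Z$. So (\ref{fact}) holds for all
$\lambda\to0$ up to a continuous factor of period $R$ in $\log\lambda$. Any large $R$ is
admissible, so this factor is constant and $C_U$ is homogeneous.

Note that the same $C_U(Z)$ appears if the blocks with $j<0$ are replaced by any
other block diagonal trace class operator on $\HH_1$ which has a limit as
$\lambda\to0$. Only the second factor in (\ref{fact}) changes. This freedom to change
the infrared cutoff is what we exploit next.

By (\ref{star}), $C_w(Z)=\sum w_aw_b\,C_{ab}(Z)$. We define
\begin{equation}
\delta=1-2\Delta\le1,\qquad \eta=\sum_{a,b}C_{ab}Z_b\,dZ_a,\qquad
q=\sum_{a,b}C_{ab}Z_aZ_b>0 .  \label{eta}
\end{equation}
The one-form $\eta$ and the function $q$ are homogeneous of degree $\delta$ and
invariant under $Z_+\leftrightarrow Z_-$.

\section{Monodromy in the mass parameters}

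\subsection{Summing over one species}

Fix $m=2t\ge2$ distinct values $y_j$ and consider
\[
E_y(Z_+)=\sum_l\int\frac{d^l\theta}{l!\,(2\pi)^l}\,|F^\chi_{l,m}|^2\,e^{-Z_+P_+}.
\]
We shall show that $E_y$ continues to $|\arg Z_+|<5\pi/4$ and that
\begin{equation}
|E_y(Z_+)|\le C_y\,e^{P_-|Z_+|},\qquad
Z_+^{-P_-Z_+/2\pi}\,E_y(Z_+)\ \text{is entire}.  \label{mono}
\end{equation}

Let $S(p)=\prod_j(p-iy_j)/(p+iy_j)$. Apart from $0$ and $\infty$, the equation $S=1$
has the real solutions $\pm p_1,\dots,\pm p_{t-1}$, and the $p_k^2$ are the reciprocal
roots of $\mathcal B_1$. Hence
\[
R_{11}\doteq P_-^{s-1}\prod_{k=1}^{t-1}\frac{\prod_i(x_i+p_k)-\prod_i(x_i-p_k)}{2p_k},
\]
which also reproduces $F^\chi$ for $s=0$. Expanding the product, we see that
$F^\chi$ is, up to phases depending on $l$, a finite linear combination of the towers
\begin{equation}
\Psi_g=\prod_ig(\theta_i)\prod_{i<j}\tanh\frac{\theta_{ij}}2\quad(l\ \text{even}),\qquad
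g(\theta)=g_0\,x^{\frac{1-t}2}\prod_jf(\theta-\beta_j)\prod_k(x\pm p_k),  \label{Psig}
\end{equation}
with $|g_0|=P_-^{1/2}\sigma_m(y)^{-1/4}$. We have $g=O(e^{-|\theta|/2})$. By (\ref{ff}),
the common phase of $g_0$ can be chosen such that
\begin{equation}
g(\theta)g(\theta+i\pi)=\tfrac12(1-S(x)),\qquad g(\theta+2\pi i)=-g(\theta)/S(x).  \label{gg}
\end{equation}

The bound in (\ref{mono}) follows from (\ref{Psig}). All contours can be moved to
$\mathrm{Im}\,\theta=\varphi$ for $|\varphi|<\pi/2$, and the series converges absolutely there
since $|\tanh|\le1$. In moving them on to $\varphi=\pm3\pi/4$ one meets only simple
poles, at $x=\pm iy_j$. Each pole is used by at most one variable, because
$\tanh0=0$, and it contributes at most $Ce^{y_j|Z_+|}$.

For the second statement we regard $\Psi_g$ as a vector in a fermionic Fock space,
with $\{a(\theta),a^\dagger(\theta')\}=2\pi\delta(\theta-\theta')$. By Schur's Pfaffian
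identity,
\[
a(\theta)\Psi_g=\int\frac{d\theta'}{2\pi}\,g(\theta)g(\theta')\tanh\frac{\theta-\theta'}2\,
a^\dagger(\theta')\Psi_g .
\]
For $\phi\in L^2(\mathbb R)$ put
\[
B(\phi)=\int\frac{d\theta}{2\pi}\,e^{\theta/2}
\left[\phi(e^\theta)a(\theta)+\phi(-e^\theta)a^\dagger(\theta)\right].
\]
Write $\phi(p)=\int\hat\phi(u)e^{ipu}du$, and let $\Pi_\pm$ restrict $\hat\phi$ to
$\pm u>0$. Since $1/S$ is inner in the lower half plane, $W=\Pi_++S^{-1}\Pi_-$ is an
isometry. It commutes with the conjugation $\phi(p)\mapsto\overline{\phi(-p)}$. Its
cokernel $\mathcal M$ is spanned by the $m$ functions $\hat\phi=e^{y_ju}1_{u<0}$. We
claim that
\begin{equation}
B(W\phi)\Psi_g=0\qquad\text{whenever $\phi$ is supported in $p>0$}.  \label{ann}
\end{equation}
It suffices to take $\phi$ smooth with compact support. Let $\tilde\phi$ be its Cauchy
transform, so that $W\phi=\tilde\phi(p+i0)-S^{-1}\tilde\phi(p-i0)$. Integrate
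$e^{\theta/2}\tilde\phi(e^\theta)g(\theta)g(\theta')\tanh\frac{\theta-\theta'}2$ with the measure
$d\theta/2\pi$ around the strip $0<\mathrm{Im}\,\theta<2\pi$. By (\ref{gg}) the two sides
give the contribution of the annihilation part of $B(W\phi)$. The pole at
$\theta'+i\pi$ gives $-e^{\theta'/2}\tilde\phi(-x')(1-S(x'))$, which cancels the creation
part. This proves (\ref{ann}).

As the Fock representation is irreducible, the vectors satisfying (\ref{ann}) form
an irreducible module of the Clifford algebra of $\mathcal M$. The even ones form a
half-spin representation. Its pure spinors form a connected complex manifold which
spans it. Any matrix element of $e^{-Z_+P_+}$ in this space is therefore a fixed
finite linear combination of expectation values in pure spinors. It is thus enough
to treat a normalized pure spinor $\Psi$.

Identify $L^2(\mathbb R)$ with $L^2(\mathbb R)\oplus\mathcal M$ by means of $W$. Then
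$\Psi$ is the Fock vacuum whose annihilators are selected by a projection
$\PP=1_{p>0}\oplus\PP_{\mathcal M}$. The group $e^{i\tau P_+}$ implements the
translations $u_\tau=e^{-i\tau p}$. Put $\mathsf e(\tau)=\langle\Psi,e^{i\tau P_+}\Psi\rangle$,
and write $[u]$ for $\PP u\PP$ acting on the range of $\PP$. For small $\tau,\tau'>0$,
the cocycle of the spin representation \cite{PS} gives
\begin{equation}
\left(\frac{\mathsf e(\tau+\tau')}{\mathsf e(\tau)\,\mathsf e(\tau')}\right)^2
=\det\left([u_\tau]^{-1}[u_{\tau+\tau'}][u_{\tau'}]^{-1}\right).  \label{coc}
\end{equation}

Factorize $u_\tau=(e^{-i\tau p}\oplus1)\,\mathsf w_\tau$, where the first factor commutes
with $\PP$. Functions supported in $u<0$ or in $u>\tau$ are merely translated by
$u_\tau$, so $\mathsf w_\tau$ is the identity outside $L^2(0,\tau)\oplus\mathcal M$. Write
\[
S(p)=1+\int_0^\infty\hat S(u)e^{ipu}du,\qquad\hat S(0)=-2P_- .
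\]
The block of $\mathsf w_\tau-1$ on $L^2(0,\tau)$ has the kernel $\hat S(u-u')1_{u>u'}$.
The function $\hat S$ and the kernels of the three other blocks are finite sums of
exponentials in $u$ and $\tau$. The dilation of $(0,\tau)$ to $(0,1)$ commutes with
$\PP$. It turns $\mathsf w_\tau-1$ into an entire function of $\sqrt\tau$ with values in the
Hilbert--Schmidt operators, which vanishes at zero and has even diagonal blocks and
odd off-diagonal blocks. Hence the regularized determinant
$d(\tau)=\det_2[\mathsf w_\tau]$, see \cite{Sim}, is entire in $\tau$, with $d(0)=1$.

Let $\alpha=\log(\mathsf e^2/d)$. We have $\mathsf w_{\tau+\tau'}=\mathsf w'\mathsf w_{\tau'}$,
where $\mathsf w'$ is $\mathsf w_\tau$ moved to the interval $(\tau',\tau'+\tau)$. The product
rule for $\det_2$ turns (\ref{coc}) into
\[
\alpha(\tau+\tau')-\alpha(\tau)-\alpha(\tau')=\tr\PP(\mathsf w'-1)(\mathsf w_{\tau'}-1).
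\]
The operator under the trace has finite rank, since the two intervals are disjoint.
The block of $(\mathsf w'-1)(\mathsf w_{\tau'}-1)$ on $L^2$ is the part of the kernel
$\hat S(u-u')$ which joins the two intervals. The projection $1_{p>0}$ has the kernel
$1/(2\pi i(u'-u))$ at $(u',u)$. So the trace equals
\[
\frac i{2\pi}\int_0^\tau\!\!\int_0^{\tau'}\frac{\hat S(v+v')}{v+v'}\,dv'dv
+b(\tau+\tau')-b(\tau)-b(\tau'),
\]
where $b(\tau)=\tr\PP_{\mathcal M}(\mathsf w_\tau-1)$ is entire. A continuous solution of
this functional equation is unique up to a linear term. Therefore
$\alpha''=i\hat S(\tau)/(2\pi\tau)+b''$, that is
\[
\alpha(\tau)=-\frac{iP_-}\pi\,\tau\log\tau+\text{entire}.
\]
With $Z_+=-i\tau$ we conclude that $Z_+^{-P_-Z_+/2\pi}E_y$ agrees, on a segment of the
imaginary axis, with a function holomorphic near zero. It is holomorphic on a sector
of opening larger than $2\pi$, so it is entire. This completes the proof of
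(\ref{mono}).

\subsection{Passing to the ultraviolet limit}

Equation (\ref{mono}) suggests the coordinates $(Z_+,\zeta)$ given by
\begin{equation}
Z_-=\zeta+\frac1{2\pi}Z_+\log Z_+ .  \label{chart}
\end{equation}
Let $\mathcal U$ be a small polydisc around $(Z_+,\zeta)=(0,1)$, and let $\mathcal D$ be
the region $|\arg(Z_-/Z_+)|<6\pi/5$ of the logarithmic covering. We now prove that
\emph{$\eta$ and $q$ continue holomorphically to $\mathcal D$, that they are single-valued
and holomorphic on $\mathcal U$, and that $dq=\delta\,\eta$.}

To apply (\ref{mono}) we need an infrared cutoff which acts on species $-$ only. Let
$\mathcal Y$ be the set of configurations $y$ whose smallest rapidity lies in $B_0$, with
the measure of (\ref{G}), and put
\begin{equation}
H_{ab}(Z)=\int_{\mathcal Y}\bar P_-^2\;\partial_a\partial_b
\left(e^{-Z_-P_-}E_y(Z_+)\right).  \label{H}
\end{equation}
We work in the sector $\mathrm{Re}(Z_+e^{i\varphi})>0$, $\mathrm{Re}\,Z_->0$, with the
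contour of species $+$ shifted by $i\varphi$. By (\ref{star}), $H_{ab}$ is a linear
combination of sums of the type (\ref{chain}), with $V=(0,1)$ and three values of
$U=w$. The only new feature is that species $+$ extends to rapidity $-\infty$ without
damping.

To deal with this, consider bounded holomorphic functions $X(Z)$ on a polydisc of
arbitrary radius, with trace class values, and put
\[
(\hat\T X)(Z)=\T[e^{-Z\cdot P}]\,X(e^{-R}Z).
\]
This operator is compact, since $X(e^{-R}Z)$ is uniformly approximated by Taylor
polynomials and $\T[e^{-Z\cdot P}]$ is an entire family of compact maps. Define
$\hat\T_+$ in the same way, with a weight which vanishes whenever a particle of species
$-$ is present. The sum over species $+$ in the blocks $B_{-k-1},\dots,B_{-2}$ is
described by $X^{(k)}=(e^R\hat\T_+)^k(v_Vv_V^*)$. By the Riesz decomposition,
\[
X^{(k)}=\sum_{|\varrho|\ge1}\sum_j\varrho^kk^jX_{\varrho,j}+o(1)
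\]
with a finite sum. If a bounded functional has a limit on $X^{(k)}$, this limit must
be its value on $X_{1,0}$.

For fixed $y$, the sum over species $+$ in the remaining blocks is a bounded
functional. It has a limit on $X^{(k)}$, namely the integrand of (\ref{H}), by the
absolute convergence noted after (\ref{gg}). By (\ref{Kb}) its norm is integrable over
$\mathcal Y$. Absorbing the blocks $B_{-1}$ and $B_0$ into $X_{1,0}$, we obtain a fixed
function $X$ and bounded functionals $\ell_{ab,Z}$, holomorphic in the sector, such
that
\begin{equation}
H_{ab}(e^{-nR}Z)=e^{nR}\,\ell_{ab,Z}\big((\hat\T^nX)(Z)\big).  \label{Hrep}
\end{equation}
The same estimates bound the integral (\ref{H}) at the point $\lambda Z$, even with the
modulus of its integrand, by $C(\lambda+\lambda^{-1})^Ce^{-c\lambda}$. For large $\lambda$ one
places $X_{1,0}$ about $R^{-1}\log\lambda$ blocks further to the left and uses $P_-\ge1$.

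For $\varphi=0$ and positive $Z$, the operator $X(Z)$ is supported on $\HH_1$. The remark
at the end of section 3.4 then gives
\begin{equation}
H_{ab}(\lambda Z)\sim c_0\,\lambda^{\delta-2}\,C_{ab}(Z),\qquad\lambda\to0 .  \label{Has}
\end{equation}
Here $c_0>0$. Indeed, $H_{aa}$ decreases when negative rapidities are forbidden for
species $+$, and the restricted sum starts from a positive operator which is non-zero
on $\HH_1/\HH_0$, because $F^\chi_{0,2}\ne0$.

For large $\mathrm{Re}\,z$ we now introduce
\[
M_y(Z)=\int_0^\infty d\lambda\,\lambda^{z-1}e^{-\lambda Z_-P_-}E_y(\lambda Z_+),\qquad
M=\int_{\mathcal Y}\bar P_-^2\,M_y .
\]
These functions are homogeneous of degree $-z$, so that
$z(z+1)M_y=\sum Z_aZ_b\partial_a\partial_bM_y$. By the bound stated after (\ref{Hrep}), the
integral over $\mathcal Y$ converges absolutely and locally uniformly in each sector.
Homogeneity extends this to $\mathcal D$, as $|\varphi|\le\pi/5$ is arbitrary. We have
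\begin{equation}
\eta_z:=-(z+1)\,dM=\sum_{a,b}Z_b\,dZ_a\int_0^\infty d\lambda\,\lambda^{z+1}H_{ab}(\lambda Z).
\label{etaz}
\end{equation}

Split the range $\lambda<1$ at the points $e^{-nR}$ and insert (\ref{Hrep}). The sum over
$n$ produces $(1-e^{-(z+1)R}\hat\T)^{-1}$. Thus $\eta_z$ is meromorphic in
$z\in\mathbb C$, with Laurent coefficients holomorphic on $\mathcal D$. For positive $Z$,
(\ref{Has}) shows that the pole at $z=-\delta$ is simple with residue $c_0\eta$. This
continues $\eta$ and $q$ to $\mathcal D$. The contraction of $\eta_z$ with the Euler field
is $z(z+1)M$, whose differential is $-z\eta_z$. Taking residues gives
$dq=\delta\,\eta$.

Finally, by (\ref{mono}) the integrand of $M_y$ is holomorphic on $\mathcal U$, and it is
bounded there by $C_y\lambda^{\mathrm{Re}\,z-1}e^{-\lambda P_-/2}$. The size of $\mathcal U$ does
not depend on $y$. So $M_y$ is reproduced by Cauchy's formula from a circle
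$|Z_+|=\text{const}$, $|\arg Z_+|\le\pi$, which lies in $\mathcal D$. This property survives
the integration over $\mathcal Y$, the continuation in $z$ and the passage to the
residue. Hence $\eta$ is holomorphic on $\mathcal U$. So is $q$, because the Euler field
$Z_+\partial_{Z_+}+(\zeta-Z_+/2\pi)\partial_\zeta$ is holomorphic there.

\section{Identifying the conformal dimensions}

\subsection{$\Delta$ from a count of zeros}

Put $\xi=Z_-/Z_+$. The form $\eta/q$ is scale invariant and takes the value one on the
Euler field. Using also the exchange symmetry, we may write
\begin{equation}
\eta/q=d\log Z_++\Omega(\xi)\,d\xi=d\log Z_-+\Omega(1/\xi)\,d(1/\xi).  \label{Om}
\end{equation}
If $\delta\ne0$, then $\eta/q=\delta^{-1}d\log q$, so that a zero of $q$ of order $n$ is a
pole with residue $n/\delta$. If $\delta=0$, then $q$ is a non-zero constant and there
are no poles.

By (\ref{chart}), single-valuedness on $\mathcal U$ means invariance under
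$(Z_+,\xi)\mapsto(e^{2\pi i}Z_+,\xi+i)$. This map identifies the two half lines
\[
\xi=-v\mp\frac i2,\qquad v\ge\frac{\sqrt3}2,\qquad \pi<\pm\arg\xi\le\frac{7\pi}6 .
\]
Both lie in $\mathcal D$, because $7/6<6/5$. By analytic continuation, $\Omega\,d\xi$ agrees
on them along their entire length.

Together with their images under $\xi\mapsto1/\xi$, the half lines bound a domain in the
plane of $\log\xi$, with corners at $\xi=e^{\pm7\pi i/6}$. At $e^{7\pi i/6}$ the half line
leaves in the direction $\pi$, and the arc of the circle $|\xi+i|=1$ leaves in the
direction $\pi/3$. The interior angles are therefore $2\pi/3$. The two corners are
identified, so $q$ vanishes at both to the same order $n_c\ge0$.

We truncate the domain at large $|\xi|$ by the image of a small circle
$|Z_+|=\text{const}$, $\zeta=1$, whose ends lie exactly on the two half lines. At small
$|\xi|$ we use the image of this curve under inversion. Let $n_0$ be the order of $q$ at
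$Z_+=0$ on the line $\zeta=1$, and let $n$ count the remaining zeros in the truncated
domain. Zeros on the edges are avoided by matching indentations and counted once.

Now integrate $\Omega\,d\xi$ along the boundary. On the part with $|\xi|\ge1$ the half
lines cancel. The circle is traversed clockwise in $Z_+$, so by (\ref{Om}) it
contributes $2\pi i(1-n_0/\delta)$. The part with $|\xi|\le1$ contributes the same amount,
plus $\int d\log\xi=-7\pi i/3$. The residue theorem gives
\begin{equation}
\frac1\delta\left(n+2n_0+\frac23n_c\right)=2-\frac76=\frac56 .  \label{val}
\end{equation}
For $\delta=0$ the same computation gives $0=5/6$, so this case is excluded. Hence
\[
\delta=\tfrac15\,(6n+12n_0+4n_c)
\]
with non-negative integers which do not all vanish. By (\ref{eta}) we have
$\delta\le1$. The only possibility is $n=n_0=0$ and $n_c=1$, that is
\begin{equation}
\delta=\frac45,\qquad\Delta=\frac1{10}.
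\end{equation}
Lorentz covariance gives $G^{UV}(rZ,r\bar Z)=r^{2e_U-2e_V}G^{UV}(r^2Z,\bar Z)$. Inserting
(\ref{fact}), we obtain the first statement in (\ref{main}).

\subsection{The fields of dimension $1/2$}

Choose $w=Z$ in (\ref{star}). Since
$\int_0^\infty\lambda(Z\cdot P)^2e^{-\lambda Z\cdot P}d\lambda=1$, we have
\[
G^{*V}(0,\bar Z)=\int_0^\infty\lambda\,G^{wV}(\lambda Z,\bar Z)\,d\lambda .
\]
By (\ref{fact}) the integrand behaves like $\lambda^{-1/5}$ at zero. At infinity it decays
like $e^{-c\sqrt\lambda}$, since $\lambda Z\cdot P+\bar Z\cdot\bar P\ge c\sqrt\lambda$ on non-empty
configurations. Thus $G^{*V}(0,\bar Z)$ is finite, and by monotone convergence
\[
r\,G^{*V}(rZ,r\bar Z)=G^{*V}(r^2Z,\bar Z)\longrightarrow G^{*V}(0,\bar Z)>0 .
\]
The $F^{U*}$ are treated in the same way, with the two ends of the rapidity axis
exchanged. This completes the proof of (\ref{main}). Combining the exponents with the
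spins, we arrive at table~1.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
form factors & number & two-point function & $\Delta$ & $\bar\Delta$\\ \hline\hline
$F^{UV}$ & 9 & $r^{-2/5}$ & 1/10 & 1/10\\ \hline
$P_aF^{*V}$ & 6 & $r^{-7/5}$ & 3/5 & 1/10\\ \hline
$\bar P_bF^{U*}$ & 6 & $r^{-7/5}$ & 1/10 & 3/5\\ \hline
$P_a\bar P_bF^\chi$ & 4 & $r^{-12/5}$ & 3/5 & 3/5\\ \hline
$F^{U*}$ & 3 & $r^{-1}$ & 1/2 & 0\\ \hline
$F^{*V}$ & 3 & $r^{-1}$ & 0 & 1/2\\ \hline
\end{tabular}

\medskip
{\small Table 1: Exact ultraviolet dimensions, with $U,V\in\{0,\pm\}$ and $a,b=\pm$. The
trace $\Theta$ is a combination of the operators in the fourth row and has the same
dimensions.}
\end{center}

\section{Conclusions}

We have obtained the dimensions of 31 operators of the $SU(3)_2$-HSG model from their
complete form factor series. The values $1/10$, $1/2$ and $3/5$ are all the non-zero
primary dimensions of the coset $SU(3)_2/U(1)^2$, and here they come out of the
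calculation without being assumed. The leading behaviour is a pure power, with no
logarithmic correction, for all masses and every finite resonance parameter. In
particular, the two operators for which the truncated sum rule in \cite{CF} gave
$0.0895$ have exactly the same dimension as the disorder operator.

The result also shows that the form factor expansions of the $c$-theorem and of the
$\Delta$-sum rule for these order and disorder operators converge absolutely. For the
latter, the Cauchy--Schwarz inequality bounds the correlator with $\Theta$, summed with
absolute values, by $Cr^{-7/5}$. We have not evaluated these sums, nor the constants
in (\ref{main}). The scalar fields of dimensions $(1/2,1/2)$ are not covered, and we
have not addressed correlation functions of more than two points.

The monodromy of section 4.1 rests on the fact that each species scatters with
itself like a free fermion. All simply laced HSG models at level two share this
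property, so they are the natural next case. There a further argument will be needed
to select one of the exponents allowed by the count of zeros.

\section{Appendix}

\subsection{The resultant as a sum over subsets}

For $2s$ variables $x_i$ and $2t$ variables $z_j=iy_j$, let
\[
T_{s,t}=\prod_{i<k}(x_i+x_k)\prod_{j<k}(z_j+z_k)\sum_{|I|=s,\,|J|=t}
\frac{\prod_Ix_i\,\prod_Jz_j\,\prod_{I\times J}(x_i+z_j)\prod_{I^c\times J^c}(x_i-z_j)}
{\prod_{I\times I^c}(x_i^2-x_k^2)\,\prod_{J\times J^c}(z_j^2-z_k^2)}.
\]
With the reciprocal roots of section 2, we claim that
\begin{equation}
T_{s,t}=(-1)^{(s+t)(s+t-1)/2}\prod_{i,j}(r_i-r_j').  \label{subset}
\end{equation}
The function $T_{s,t}$ is symmetric in the $x_i$ and in the $z_j$. Its simple poles at
coinciding variables therefore cancel, and it is a polynomial. Both sides of
(\ref{subset}) have degree at most $t$ in each $x_i$ and at most $s$ in each $z_j$.

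At $x_1=-x_2=u$ only the terms which separate $x_1$ from $x_2$ survive, and
\[
T_{s,t}=(-1)^{s+t-1}\,\tfrac12\Big(\prod_j(z_j+u)+\prod_j(z_j-u)\Big)T_{s-1,t}
=(-1)^{s+t-1}\prod_j(u^2-r_j')\,T_{s-1,t}.
\]
Similarly, $T_{s,t}=(-1)^{t-1}\prod_i(u^2-r_i)\,T_{s,t-1}$ at $z_1=-z_2=u$. The right hand
side of (\ref{subset}) obeys the same two relations, since such a pair adds the root
$u^2$.

For $s\ge t$ these relations prescribe $2s-1$ values in $x_1$, which determine the
polynomial if $2s-1>t$. For $t\ge s$ we use $z_1$ instead. The induction leaves only the
cases $T_{0,0}=1$ and $T_{1,1}=x_1x_2-z_1z_2$, which agree with (\ref{subset}).

To obtain (\ref{gas}), set $\varepsilon=+1$ on $I$ and $J$ and $\varepsilon=-1$ on their
complements, and use
$x\pm iy=2\sqrt{xy}\,e^{\pm i\pi/4}\cosh\big(\frac{\theta-\beta}2\mp\frac{i\pi}4\big)$.

\subsection{The leading eigenvalue}

We prove (\ref{PF}), working with block diagonal trace class operators on
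$\HH_1/\HH_0$. By the definition of $\HH_0$ and by (\ref{rank}), every non-zero vector $v$
of definite class admits a word $A$ such that
\begin{equation}
A_0^nAv\longrightarrow\text{a non-zero multiple of }v_0 .  \label{irr}
\end{equation}
Since $v_0$ is cyclic, a closed graded subspace which is invariant under all words is
either zero or the whole space.

The map $\T$ is compact and positive, and $\T(v_0v_0^*)\ge v_0v_0^*$. Its spectral radius
$e^{2\Delta R}$ is therefore at least one. We rescale it to one. By the Krein--Rutman
theorem the resolvent has a pole at $1$, of some order $k$, and
$\Pi_0=\lim_{z\downarrow1}(z-1)^k(z-\T)^{-1}$ is a non-zero positive map.

Define $Y_*\ge0$ by $\tr(Y_*X)=\tr\Pi_0X$. Then $\T^*Y_*=Y_*$, so the kernel of $Y_*$ is
invariant under all words, and $Y_*$ is injective. If $k>1$, then $\Pi_0^2=0$. This gives
$\tr(Y_*\Pi_0X)=0$ for all $X\ge0$, hence $\Pi_0=0$, a contradiction. So $k=1$.

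By positivity, $\|(z-\T)^{-1}\|\le C\|(|z|-\T)^{-1}\|$ for $|z|>1$, so all poles on the unit
circle are simple. The spectral projection $\Pi$ for the eigenvalues of modulus one is
then the limit of a subsequence of the $\T^n$, and in particular it is positive. On the
self-adjoint part of its finite-dimensional range put
\[
\|X\|_*=\inf\left\{\tr Y_*(X_++X_-)\ :\ X=X_+-X_-,\ X_\pm\ge0\right\}.
\]
The infimum is attained, since $X_\pm$ may be replaced by $\Pi X_\pm$. The map $\T$ does
not increase this norm. A subsequence of its powers tends to the identity on the range
of $\Pi$, so it preserves the norm.

Suppose that $X\ne0$ in this space has $\tr Y_*X=0$. In an optimal decomposition both
$X_\pm$ are then non-zero. By (\ref{irr}), for large $n$ there are vectors $v_\pm$
arbitrarily close to $v_0$ and a number $c>0$ with $\T^nX_\pm\ge c\,v_\pm v_\pm^*$. Remove
these two terms, and decompose their difference separately into its positive and
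negative parts. This gives
\[
\|\T^nX\|_*\le\|X\|_*-c\,\tr Y_*(v_+v_+^*+v_-v_-^*)
+c\,\|Y_*\|\,\|v_+v_+^*-v_-v_-^*\|_1<\|X\|_* ,
\]
which is impossible. Hence $\Pi$ has rank one, $\Pi X=\tr(Y_*X)X_*$ with $X_*\ge0$, and
$\T^n\to\Pi$ in norm. The support of $X_*$ is invariant under all words, so $X_*$ is
injective. This proves (\ref{PF}).

\end{document}
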